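# Shannon's Formula for Diffuse Time-Varying Channels Holds to Within a Universal Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider continuous-time Rayleigh fading channels with stationary uncorrelated scattering, known at the receiver, in additive white Gaussian noise. Suppose that a fraction $\alpha$ of the scattered power is spread evenly over some ellipse in the delay-Doppler plane. We prove that, for every signal set and every input covariance, the mutual information is at least that of the nonfading channel with its power multiplied by $c_0\alpha$, where $c_0>0$ is an absolute constant. Hence Shannon's formula, applied to the time-varying transfer function, gives the capacity to within $\log(1/\alpha)+O(1)$ nats per dimension. The error is uniform in the signal-to-noise ratio, the block size, and the delay and Doppler spreads, and no underspread assumption is made. For log-concave scattering functions it is bounded by a universal constant. The dependence on $\alpha$ is optimal up to a factor of two. The proof replaces approximate diagonalization by a comparison of plurisubharmonic averages.

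## I. Introduction

### A. Motivation

A time-invariant channel with frequency response $\hat h$, driven by a Gaussian input with flat spectrum on $[-W,W]$ at signal-to-noise ratio (SNR) $\rho$, conveys

$$\frac1{2W}\int_{-W}^{W}\log\big(1+\rho|\hat h(f)|^2\big)\,df \tag{1}$$

nats per complex dimension [1]. For a time-varying channel with transfer function $\sigma(t,f)$, the natural counterpart is

$$\frac1{2TW}\int_0^T\!\!\int_{-W}^{W}\log\big(1+\rho|\sigma(t,f)|^2\big)\,df\,dt. \tag{2}$$

Farrell and Strohmer [2] describe a characterization of capacity of this kind as a long-standing goal that appeared unattainable for general channels. They obtain an estimate by diagonalizing the channel approximately. Its error is small only when the spread, that is, the product of delay spread and Doppler spread, is small. The error also grows with the SNR.

Both restrictions reflect real phenomena. A channel of large spread is not approximately diagonal in any well-localized basis. A channel of small spread is, but the zeros of $\sigma$ typically produce singular values that are exponentially small in the reciprocal of the spread [3]. An additive eigenvalue estimate cannot resolve these singular values, yet at high SNR their logarithms enter the mutual information. It is therefore unclear whether (2) is correct even up to a bounded error.

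We show that it is, for the standard statistical model of a time-varying channel: Rayleigh fading with wide-sense stationary uncorrelated scattering (WSSUS) [4]–[6].

### B. Contributions

We describe the results informally here. The precise statements are Theorems III.4, IV.1 and IV.3.

Our only assumption is that the scattering function has a diffuse component, carrying a fraction $\alpha$ of the power. The main result is an eigenvalue estimate. For every orthonormal signal set, the eigenvalues of the correlation matrix of the effective channel have mean logarithm at least $\log(c_0\alpha)$. The constant $c_0$ is the same for all channels, whether underspread or overspread.

The same argument shows that such a channel is equivalent to the nonfading Gaussian channel up to a power loss of $c_0\alpha$, for every input covariance. Thus the mean of (2) equals the capacity up to $\log(1/\alpha)+O(1)$. The error is a universal constant for rectangular, Gaussian, exponential and Jakes-exponential scattering functions, whatever their parameters. We also construct channels for which the error is at least $\frac12\log(1/\alpha)-O(1)$, so some assumption on the scattering function is needed.

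The results concern the random model and its typical realizations, not every deterministic channel. The value of $c_0$ that our proof gives is extremely small, and we do not determine the best one.

### C. Remarks on the proof strategy

The log-determinant that gives the mutual information is a plurisubharmonic function of the channel. We construct a random *test channel* with two properties. Its singular values are all bounded away from zero, and it is smaller than the true channel on average against every plurisubharmonic function. The first property bounds its mutual information at every SNR, and the second transfers the bound to the true channel. We never have to locate the small singular values of the true channel.

For large spread, the test channel rotates blocks of Weyl-Heisenberg signals by random unitary matrices. The Balian-Low theorem rules out a well-localized Weyl-Heisenberg basis, so we compose four such rotations, each on an incomplete orthonormal system.

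Small spread is the harder case. The transfer function of the test channel must now vary slowly and have no zeros. Independent phases on the coherence cells are small enough in our comparison, but smoothing them creates zeros. A single common phase has no zeros, but is much too large in the comparison. Proposition III.9 constructs a slowly varying random phase that meets both requirements.

### D. Connections to prior work

Besides [2], Szegő-type theorems for deterministic channels were proved by Jung [7] for symbols periodic in time, and by Hammerich [8] in the limit of vanishing spread. Durisi, Morgenshtern and Bölcskei [9] bound the noncoherent capacity of underspread WSSUS channels, with bounds that are useful up to an SNR of the order of the reciprocal spread. Tulino, Caire, Shamai and Verdú [10] find the coherent capacity of a discrete-time channel that is the product of a time-selective and a frequency-selective factor. Hachem et al. [11], [12] express the mutual information of tapped delay lines through ergodic operators and evaluate it for large antenna arrays. We know of no earlier proof that the high-SNR power offset of a continuous-time channel with a rectangular scattering function stays finite as the signal space grows, for any value of the spread.

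For matrices with independent entries, determinant bounds go back to Barvinok [13], and band matrices are treated in [14]. In our setting the entries are strongly dependent. Subharmonicity is a standard tool for such determinants; see [15] for a recent use. Comparison through plurisubharmonic functions belongs to the theory of Jensen measures and analytic martingales [16].

We also borrow the tight frames of [17], the localization operators of [18], and Gács's decomposition of a sparse random set into islands, in the form given in [19]. The example in Theorem IV.3 rests on the near-singularity of random sums of anticommuting unitaries, which was exploited in [20].

Section II sets up the model, Section III proves the eigenvalue estimate, and Section IV treats mutual information and capacity.

### E. Mathematical tools and notation

Let $T_\tau$ and $M_\nu$ denote translation and modulation on $L^2(\mathbb R)$. For $z=(\tau,\nu)$ put $U_z=e^{-\pi i\tau\nu}M_\nu T_\tau$ and $[z,z']=\nu\tau'-\tau\nu'$. Then $U_z^*=U_{-z}$ and

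$$U_zU_{z'}=e^{\pi i[z,z']}U_{z+z'}=e^{2\pi i[z,z']}U_{z'}U_z. \tag{3}$$

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert-Schmidt norm. Every Hilbert-Schmidt operator has the form $X=\int s_X(z)U_z\,dz$. The map from $X$ to its *spreading function* $s_X\in L^2(\mathbb R^2)$ is unitary, and $s_X(z)=\operatorname{tr}(XU_z^*)$ when $X$ has finite rank [21].

A function on a complex Hilbert space is *plurisubharmonic* if it is subharmonic on every complex line. We use two standard facts [22].

- **(P1)** The logarithm of the norm of a holomorphic vector-valued map is plurisubharmonic.
- **(P2)** A plurisubharmonic function on $\mathbb C^n$ that depends only on $|x_1|,\dots,|x_n|$ is a convex function of $(\log|x_1|,\dots,\log|x_n|)$, nondecreasing in each variable.

The letters $c$ and $K$ denote positive absolute constants that may change from line to line. Euler's constant is $\gamma$, and $D_r$ is the disc of radius $r$ about the origin. The letter $g$ denotes a vector of independent $\mathcal{CN}(0,1)$ variables.

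## II. Channel Model and Signal Model

The *scattering measure* $\mu$ is a probability measure on the delay-Doppler plane. Its density, if it has one, is the scattering function. The channel is

$$\mathbf H=\int U_z\,dZ(z), \tag{4}$$

where $Z$ is circularly symmetric complex Gaussian white noise with intensity $\mu$. Its transfer function (Weyl symbol) is the stationary field $\sigma(w)=\int e^{2\pi i[z,w]}dZ(z)$, whose values are $\mathcal{CN}(0,1)$.

A *signal set* is a family of $N$ orthonormal functions, which we regard as an isometry $V:\mathbb C^N\to L^2(\mathbb R)$. The usual choice is the first $\lfloor 2TW\rfloor$ prolate spheroidal wave functions (PSWFs) for $[0,T]\times[-W,W]$, but our lower bounds hold for all $V$.

Let $\mathcal H_N$ be the space of linear maps $\mathbb C^N\to L^2(\mathbb R)$ with the Hilbert-Schmidt inner product. The *effective channel* $\mathbf HV=\int U_zV\,dZ(z)$ is a Gaussian element of $\mathcal H_N$ with covariance

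$$\mathbb E|\langle \mathbf HV,F\rangle|^2=\int|s_{FV^*}(z)|^2\,d\mu(z),\qquad F\in\mathcal H_N. \tag{5}$$

Its *correlation matrix* is $\mathbf R_V=(\mathbf HV)^*(\mathbf HV)$, which is the matrix $\mathbf A^*\mathbf A$ of [2]. It satisfies $\mathbb E\mathbf R_V=I$.

The receiver knows $\mathbf H$ and observes $y=\mathbf HVx+n$, where $n$ is white Gaussian noise of unit spectral density. Among inputs of covariance $Q$, the Gaussian one maximizes the mutual information [23], and it gives

$$\mathcal I(V,Q)=\mathbb E\log\det(I+Q\mathbf R_V). \tag{6}$$

The ergodic capacity per dimension is

$$\mathcal C_V(\rho)=\frac1N\max\{\mathcal I(V,Q):\ Q\ge0,\ \operatorname{tr}Q\le\rho N\}.$$

We compare it with the mean of (2), which is

$$\mathcal C_{\rm tf}(\rho)=\mathbb E\log\big(1+\rho|\sigma(0)|^2\big)=\int_0^\infty\log(1+\rho x)e^{-x}dx.$$

**Definition II.1.** The measure $\mu$ has a *diffuse component of weight* $\alpha\in(0,1]$ if there is a solid ellipse $E$ such that $\mu(S)\ge\alpha|S\cap E|/|E|$ for all Borel sets $S$.

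Nothing is assumed about the area, shape or position of $E$, or about the remainder of $\mu$. Every continuous scattering function has a diffuse component of some positive weight.

Translating $\mu$ by $z_0$ replaces $\mathbf H$, in law, by $U_{z_0}\mathbf H$. An area-preserving linear change of variables conjugates $\mathbf H$ by a metaplectic unitary. Neither operation affects a bound that holds for all $V$. In Section III we may therefore assume that $E=D_r$, so that

$$d\mu\ge\beta\,1_{D_r}\,dz,\qquad \beta=\frac{\alpha}{\pi r^2}. \tag{7}$$

## III. Eigenvalue Estimates for Channels of Arbitrary Spread

### A. Plurisubharmonic comparison

**Definition III.1.** A *test function* on a complex Hilbert space is a continuous plurisubharmonic function whose absolute value grows at most quadratically. For square-integrable random elements, we write $X\prec Y$ if $\mathbb Ev(X)\le\mathbb Ev(Y)$ for every test function $v$.

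This relation is transitive. It is preserved by bounded complex-affine maps and by adding the same independent term to both sides. If the law of $Z$ is invariant under multiplication by unimodular scalars, the submean inequality gives $x\prec x+Z$ for every fixed $x$. In particular, for centered circularly symmetric Gaussian elements, $X\prec Y$ whenever the covariance of $X$ is at most that of $Y$.

The test functions of interest on $\mathcal H_N$ are

$$u_Q(X)=\log\det\big(I+Q^{1/2}X^*XQ^{1/2}\big),\qquad Q\ge0. \tag{8}$$

They are plurisubharmonic by (P1), since the determinant equals $\sum_{k=0}^N\|\wedge^k(XQ^{1/2})\|_2^2$ by the Cauchy-Binet formula.

**Lemma III.2.** *Let $\Theta$ be a Haar distributed $d\times d$ unitary matrix, and let $\Gamma$ have independent $\mathcal{CN}(0,1/d)$ entries. Then $\Theta\prec3\Gamma$.*

*Proof.* Let $v$ be a test function and let $\Theta_1,\Theta_2$ be independent Haar unitaries. The function $\phi(s)=\mathbb Ev(\Theta_1\operatorname{diag}(s)\Theta_2)$ on $\mathbb C^d$ satisfies the hypothesis of (P2).

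The matrix $\Gamma$ has the law of $\Theta_1\operatorname{diag}(s)\Theta_2$, where $s$ is independent of $\Theta_1,\Theta_2$ and lists the singular values of $\Gamma$ in random order. Jensen's inequality gives

$$\mathbb Ev(3\Gamma)\ge\phi(3e^m,\dots,3e^m),\qquad m=d^{-1}\,\mathbb E\log|\det\Gamma|.$$

Now $d^d|\det\Gamma|^2$ is a product of independent gamma variables of shapes $1,\dots,d$, and the one of shape $k$ has mean logarithm at least $\log k-\gamma$. Hence

$$2m\ge d^{-1}\log(d!/d^d)-\gamma\ge-1-\gamma>-2\log3.$$

By monotonicity, $\mathbb Ev(3\Gamma)\ge\phi(1,\dots,1)=\mathbb Ev(\Theta)$. ∎

Next we confine spreading functions to $D_r$. Fix an even Schwartz function $k\ge0$ on $\mathbb R^2$ with integral one, such that $\chi(z)=\int k(w)e^{2\pi i[w,z]}dw$ is supported in $D_1$. Put $k_r(w)=r^2k(rw)$ and, for a bounded operator $X$,

$$\mathcal SX=\int k_r(w)\,U_wXU_w^*\,dw.$$

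By (3), $\mathcal S$ multiplies the spreading function of a Hilbert-Schmidt operator by $\chi(z/r)$. This multiplier is real and at most one in modulus.

**Lemma III.3.** *Assume (7). Let $\Phi$ be a linear map of norm at most $b$ from $\mathbb C^n$ to the Hilbert-Schmidt operators. Then $(\mathcal S\Phi(g))V\prec b\beta^{-1/2}\,\mathbf HV$.*

*Proof.* Both sides are Gaussian, so it suffices to compare covariances. For $F\in\mathcal H_N$,

$$\mathbb E|\langle(\mathcal S\Phi(g))V,F\rangle|^2=\|\Phi^*\mathcal S(FV^*)\|^2\le b^2\int_{D_r}|s_{FV^*}|^2dz.$$

By (5) and (7), the right side is at most $b^2\beta^{-1}\mathbb E|\langle\mathbf HV,F\rangle|^2$. ∎

### B. The eigenvalue estimate

**Theorem III.4 (Eigenvalue estimate).** *There is an absolute constant $c_0\in(0,1)$ with the following property. If $\mu$ has a diffuse component of weight $\alpha$, then for every $N$ and every signal set $V$,*

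$$\mathbb E\,\frac1N\sum_{j=1}^N\log\lambda_j(\mathbf R_V)\ \ge\ \log(c_0\alpha). \tag{9}$$

*Remark.* Since $\mathbb E\operatorname{tr}\mathbf R_V=N$, the left side of (9) is at most zero. It also follows that the expected fraction of eigenvalues below $t<1$ is at most $(1+\log(1/c_0\alpha))/\log(1/t)$, however small $t$ is.

The theorem is a consequence of the following statement.

**Proposition III.5.** *Under the same hypothesis, there is a bounded random element $Y$ of $\mathcal H_N$ such that $Y\prec\mathbf HV$ and, with probability one, $Y^*Y\ge c_0\alpha I$.*

We construct $Y$ separately for large and small $r$.

### C. Large spread and Weyl-Heisenberg systems

**Lemma III.6.** *There is an absolute constant $r_1$ such that Proposition III.5 holds when $r\ge r_1$.*

*Proof.* Let $\psi(t)=\sin(\pi t/2)1_{[0,2]}(t)$, so that $\sum_{n\in\mathbb Z}\psi(t-n)^2=1$. Let $\Lambda_1,\dots,\Lambda_4$ be the cosets of $2\mathbb Z\times\mathbb Z$ in $\mathbb Z\times\frac12\mathbb Z$.

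Each system $\{U_\lambda\psi\}_{\lambda\in\Lambda_m}$ is orthonormal. Let $S_m:\ell^2(\Lambda_m)\to L^2(\mathbb R)$ be its synthesis operator, and let $P_m=S_mS_m^*$. Parseval's identity on intervals of length two shows that the union of the four systems is a tight frame:

$$P_1+P_2+P_3+P_4=2I. \tag{10}$$

Let $\ell\ge1$ be an integer, to be chosen below. Partition each $\Lambda_m$ into blocks of $\ell\times\ell$ adjacent lattice points. Let $\Theta_m$ be block diagonal, with Haar unitary blocks of size $d=\ell^2$, all blocks being independent. Define

$$\mathbf M_m=I-P_m,\qquad \mathbf X_m=S_m\Theta_mS_m^*,\qquad \mathbf W_m=\mathbf M_m+\mathbf X_m,$$

and put $\mathbf W=\m{W}_1\mathbf W_2\mathbf W_3\mathbf W_4$ and $\mathbf M=\mathbf M_1\mathbf M_2\mathbf M_3\mathbf M_4$. Each $\mathbf W_m$ is unitary. The test channel will be a multiple of $\mathcal S(\mathbf W-\mathbf M)$.

*Step 1: $\mathbf W-\mathbf M$ is bounded below.* Given $f$, put $f_5=f$ and $f_m=\mathbf M_mf_{m+1}$. Then

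$$a^2:=\|f\|^2-\|\mathbf Mf\|^2=\sum_{m=1}^4\|f_{m+1}-f_m\|^2.$$

Since $P_mf_m=0$, we have $\|P_mf\|\le\|f-f_m\|\le2a$. By (10), $2\|f\|^2\le16a^2$. Hence $\|\mathbf M\|^2\le7/8$, and

$$\|(\mathbf W-\mathbf M)f\|\ge\big(1-\sqrt{7/8}\,\big)\|f\|\ge\|f\|/16. \tag{11}$$

*Step 2: smoothing changes it little.* By (3), $U_wS_m=S_m^wJ_w$. Here $S_m^w$ is the synthesis operator with window $U_w\psi$, and $J_w$ is diagonal with entries $e^{2\pi i[w,\lambda]}$.

For $|w|\le1$, the window $U_w\psi-\psi$ is supported in $[-1,3]$ and bounded by $K|w|$. Thus $\|S_m^w-S_m\|\le K|w|$, and this bound is trivial for $|w|>1$. On each block, $J_w$ is within $K\ell|w|$ of a unimodular scalar, so $\|J_w\Theta_mJ_w^*-\Theta_m\|\le K\ell|w|$.

It follows that conjugation by $U_w$ moves each of $\mathbf X_m$ and $\mathbf M_m$ by at most $K\ell|w|$ in norm. The same is then true of $\mathbf W-\mathbf M$. Integrating against $k_r$, we find an absolute constant $K_1$ with

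$$\|\mathcal S(\mathbf W-\mathbf M)-(\mathbf W-\mathbf M)\|\le K_1\ell/r.$$

Set $r_1=32K_1$ and $\ell=\lfloor r/r_1\rfloor\ge r/(2r_1)$. With (11) we obtain

$$\|\mathcal S(\mathbf W-\mathbf M)f\|\ge\|f\|/32. \tag{12}$$

*Step 3: comparison.* By telescoping, $(\mathcal S(\mathbf W-\mathbf M))V=Y_1+Y_2+Y_3+Y_4$, where

$$Y_m=\big(\mathcal S(\mathbf W_1\cdots\mathbf W_{m-1}\mathbf X_m\mathbf M_{m+1}\cdots\mathbf M_4)\big)V.$$

Condition on $\Theta_1,\dots,\Theta_{m-1}$. Then $Y_m$ is linear in $\Theta_m$, and the factors on either side of $\mathbf X_m$ are fixed contractions.

Keep only finitely many blocks of $\Theta_m$. By Lemma III.2, we may replace them one at a time by independent copies of $3\Gamma$. The result has the form $(\mathcal S\Phi(g))V$ with $\|\Phi\|\le3/\ell$. By Lemma III.3, the truncated $Y_m$ is therefore $\prec3(\ell^2\beta)^{-1/2}\mathbf HV$. The truncations of $\mathbf X_m$ are contractions that converge strongly, so those of $Y_m$ converge boundedly in $\mathcal H_N$. The relation thus holds for $Y_m$ itself, conditionally on $\Theta_1,\dots,\Theta_{m-1}$.

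The terms $Y_1,\dots,Y_{m-1}$ are fixed under this conditioning. We can therefore replace $Y_4,Y_3,Y_2,Y_1$, in that order, by independent copies of $3(\ell^2\beta)^{-1/2}\mathbf HV$. This gives

$$Y:=\tfrac16(\ell^2\beta)^{1/2}\,(\mathcal S(\mathbf W-\mathbf M))V\ \prec\ \mathbf HV.$$

By (12) and (7), $Y^*Y\ge c\,\ell^2\beta I\ge c\alpha I$. ∎

### D. Small spread and slowly varying phases

We need two auxiliary results. The first shows that a rare, bounded vector with a uniformly distributed common phase can be absorbed by a slight increase of Gaussian variance.

**Lemma III.7.** *Let $v$ be a test function on $\mathbb C^n$, let $y\in\mathbb C^n$ satisfy $0<\|y\|^2\le n$, and let $\omega$ be uniform on the unit circle. If $\kappa\ge0$ and $2\kappa ne^n\le\delta\le1$, then*

$$\kappa\,\mathbb Ev(\omega y)+(1-\kappa)\,\mathbb Ev(g)\le\mathbb Ev(\sqrt{1+\delta}\,g).$$

*Proof.* Write $y=t\mathbf e$ with $t>0$ and $\|\mathbf e\|=1$, and decompose $g=g_1\mathbf e+g^\perp$ orthogonally. By (P2), the function $F(x)=\mathbb Ev(x\omega\mathbf e+g^\perp)$, $x>0$, is nondecreasing and convex in $\log x$. By the submean inequality,

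$$\mathbb Ev(\omega y)\le F(t),\qquad \mathbb Ev(g)=\mathbb EF(|g_1|),\qquad \mathbb Ev(\sqrt{1+\delta}\,g)\ge\mathbb EF(\sqrt{1+\delta}\,|g_1|).$$

Let $a\ge0$ be the right derivative of $F$ with respect to $\log x$ at $x=t$. Convexity gives

$$F(t)-\mathbb EF(|g_1|)\le a\,\mathbb E\log\frac{t}{|g_1|}=a\Big(\log t+\frac\gamma2\Big)\le\frac{an}2.$$

The slope is at least $a$ to the right of $t$, and $\mathbb P(|g_1|\ge t)\ge e^{-n}$. Hence

$$\mathbb EF(\sqrt{1+\delta}\,|g_1|)-\mathbb EF(|g_1|)\ge\tfrac12ae^{-n}\log(1+\delta)\ge\tfrac14ae^{-n}\delta\ge\kappa\,\frac{an}2.$$

The two bounds prove the lemma. ∎

The second result is combinatorial. Distances in $\mathbb Z^2$ are measured in the maximum norm, and $B(x,t)$ denotes a closed ball. Fix an integer $L\ge1$ and put $L_k=25^kL$.

For $k\ge1$, a *$k$-island* of a finite set $O\subset\mathbb Z^2$ is a nonempty subset of diameter at most $L_k$ whose distance to the rest of $O$ exceeds $4L_k$. Distinct $k$-islands are disjoint. Put $O_0=O$, and obtain $O_k$ from $O_{k-1}$ by deleting all $k$-islands of $O_{k-1}$. We call the deleted sets the *islands of level $k$* of $O$. Note that $O_k=\emptyset$ once $L_k\ge\operatorname{diam}O$.

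Let $\mathcal F_k$ be the family of nonempty sets of diameter at most $L_k$ that have no $i$-island for any $1\le i<k$.

**Lemma III.8.**

*(a) If $J$ is an island of level $k$ of $O$, then $J\in\mathcal F_k$. The islands of level at most $k$ of $O\setminus J$ are those of $O$ other than $J$, with the same levels.*

*(b) There is a constant $A$, depending only on $L$, such that each site belongs to at most $A^n$ members of $\mathcal F_k$ of cardinality $n$. There are no such members unless $n\ge2^{k-1}$.*

*Proof.* (a) Let $i\le k$ and $x\in O_{i-1}\setminus J$. Either $x\in O_{k-1}$, or $x$ lies in an island of some level $i'$ with $i\le i'<k$. In both cases $\operatorname{dist}(x,J)>4L_i$. Hence the $i$-islands of $O_{i-1}$ are exactly those of $O_{i-1}\setminus J$ together with those of $J$.

No point of $J$ is deleted before level $k$, so $J\in\mathcal F_k$. The only $k$-island of $J$ is $J$ itself. The second claim now follows by induction on $i$.

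(b) Let $J\in\mathcal F_k$, $x\in J$ and $1\le i<k$. Some $x'\in J$ satisfies $L_i/2<|x-x'|\le5L_i$, for otherwise $J\cap B(x,L_i/2)$ would be an $i$-island. The balls of radius $6L_{i-1}$ about $x$ and $x'$ are disjoint and lie in $B(x,6L_i)$. By induction,

$$|J\cap B(x,6L_i)|\ge2^i\qquad(x\in J,\ 0\le i<k). \tag{13}$$

In particular $n=|J|\ge2^{k-1}$.

Consider nested grids of squares of side $L_i$, for $0\le i<k$. A point is within distance $6L_i$ of at most $196$ squares of the $i$th grid. By (13), at most $196\cdot2^{-i}n$ of these squares meet $J$. Thus at most $392n$ squares are occupied in all.

A set $J$ that contains a given site can be described as follows. First say which of the at most $52^2$ squares of the coarsest grid within distance $L_k$ of the site are occupied. Then, for each occupied square, say which of its $625$ subsquares are occupied, or, in the finest grid, which of its $L^2$ sites are. This takes at most $52^2+392n\max(625,L^2)$ bits, which proves (b). ∎

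We can now construct the phase. It is essential that $\zeta$ below does not depend on $\Lambda$.

**Proposition III.9.** *For every $\varepsilon>0$ there is a $\zeta>0$ with the following property. For every finite $\Lambda\subset\mathbb Z^2$ there is a random function $\theta:\mathbb R^2\to\mathbb R$, with Lipschitz constant at most $\varepsilon$, such that*

$$\big(\zeta e^{i\theta(j)}\big)_{j\in\Lambda}\ \prec\ (g_j)_{j\in\Lambda}.$$

*Proof.* *Step 1: the phase.* Take $L\ge13/\varepsilon$, and choose $k_*\ge1$ with $L_{k_*}\ge\operatorname{diam}\Lambda$. Let $b(x)=\min\{1,(3-|x|_\infty)_+\}$, and put

$$\theta(x)=\sum_{k=1}^{k_*}\sum_{a\in\mathbb Z^2}\xi_{k,a}\,b(x/L_k-a),$$

where the $\xi_{k,a}$ are independent and uniform on $[0,2\pi]$. At most $49$ terms of each level are nonzero near any point. The Lipschitz constant is therefore at most $2\pi\cdot49\sum_{k\ge1}L_k^{-1}\le\varepsilon$. Write $w_j=e^{i\theta(j)}$.

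Suppose that $J$ has diameter at most $L_k$, with $k\le k_*$, and that $\operatorname{dist}(J,O')>4L_k$. Choose $a$ so that $L_ka$ is within $L_k$ of a point of $J$. Then

$$b(\cdot/L_k-a)=1\ \text{ on }J,\qquad b(\cdot/L_k-a)=0\ \text{ on }O'. \tag{14}$$

Thus $\xi_{k,a}$ rotates $(w_j)_{j\in J}$ by a uniform common phase and does not affect $(w_j)_{j\in O'}$.

*Step 2: reduction to a sparse set.* For $q>0$ and a finite set $J$, put $\delta_J=2|J|e^{|J|}q^{|J|}$. By Lemma III.8(b), we can fix $q\in(0,1)$, depending only on $L$, such that for every site $j$

$$\sum_{k\ge1}\ \sum_{J\in\mathcal F_k,\ J\ni j}\delta_J\ \le\ \sum_{n\ge1}2n^2(Aeq)^n\ \le\ 1. \tag{15}$$

Put $p=q/(1+q)$ and $\zeta_0=q/(2+q)$. The Poisson kernel of the unit disc at $\zeta_0$ has minimum $(1-\zeta_0)/(1+\zeta_0)=1-p$. Harmonic measure at $\zeta_0$ is therefore a mixture of the uniform law, with weight $1-p$, and another law on the circle, with weight $p$.

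Let $y_j$, $j\in\Lambda$, be independent samples of that other law. Let $O\subset\Lambda$ contain each site independently with probability $p$. We take $O$, $y$, $\theta$ and $g$ to be mutually independent.

Apply Poisson's inequality for subharmonic functions in each coordinate. It shows that $\zeta_0w/3$ is $\prec$ the vector with entries $w_jy_j/3$ on $O$ and independent uniform entries of modulus $1/3$ off $O$. By Lemma III.2 with $d=1$, the entries off $O$ can be replaced by Gaussians. Hence

$$\zeta_0w/3\prec X^0,\qquad X^0_j=\begin{cases}w_jy_j/3,&j\in O,\\ g_j,&j\notin O.\end{cases} \tag{16}$$

*Step 3: removing the islands.* List all pairs $(k,J)$ with $1\le k\le k_*$, $J\in\mathcal F_k$ and $J\subset\Lambda$ as $(k_m,J_m)$, $m=1,\dots,m_*$, in order of nondecreasing $k$.

Put $O^0=O$. Let $O^m=O^{m-1}\setminus J_m$ if $J_m$ is an island of level $k_m$ of $O$, and let $O^m=O^{m-1}$ otherwise. By Lemma III.8(a), $O^{m-1}\subset O_{k_m-1}$ and $O^{m_*}=\emptyset$. Define

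$$s_j^m=1+\sum_{m'\le m:\ j\in J_{m'}}\delta_{J_{m'}},\qquad X_j^m=\begin{cases}w_jy_j/3,&j\in O^m,\\ (s_j^m)^{1/2}g_j,&j\notin O^m.\end{cases}$$

The numbers $s_j^m$ are deterministic, and they are at most $2$ by (15). Hence $X^{m_*}\prec\sqrt2\,g$. In view of (16), the proposition will follow, with $\zeta=\zeta_0/(3\sqrt2)$, once we show that $X^{m-1}\prec X^m$.

Write $(k,J)=(k_m,J_m)$ and $n=|J|$. Let $\mathcal E$ be the event that $J$ is an island of level $k$ of $O$. Condition on a value $O^m=O'$, and put $\kappa=\mathbb P(\mathcal E\mid O^m=O')$.

If $\kappa=0$, then $O^{m-1}=O'$. Conditionally, $X^m$ then has the law of $X^{m-1}$ plus an independent Gaussian vector, and there is nothing to prove.

Suppose that $\kappa>0$. Then $\operatorname{dist}(J,O')>4L_k$. On $\mathcal E$, the map $O\mapsto O\setminus J$ is injective and multiplies probabilities by $((1-p)/p)^n=q^{-n}$. By Lemma III.8(a), it does not change $O^m$. Therefore $\kappa\le q^n$.

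Choose $a$ as in (14). Condition further on $y$, on the $g_j$ with $j\notin J$, and on all the variables $\xi$ except $\xi_{k,a}$. This does not change $\kappa$. The coordinates of $X^{m-1}$ and $X^m$ outside $J$ are now fixed and equal. The coordinates of $X^{m-1}$ in $J$ behave as follows.

- With probability $\kappa$, they equal $\omega y'$, where $\omega=e^{i\xi_{k,a}}$ is uniform and $y'$ is fixed with $\|y'\|^2=n/9$.
- With probability $1-\kappa$, they are independent Gaussians of variances $s_j^{m-1}$.

Let $v$ be a test function, regarded as a function of the coordinates in $J$. Let $\tilde v$ be its average over added independent Gaussians of variances $s_j^{m-1}-1$. Then $\tilde v$ is a test function and $\tilde v\ge v$. Since $2\kappa ne^n\le\delta_J\le1$, Lemma III.7 shows that the conditional mean of $v(X^{m-1})$ is at most

$$\kappa\,\mathbb E\tilde v(\omega y')+(1-\kappa)\,\mathbb E\tilde v(g)\le\mathbb E\tilde v(\sqrt{1+\delta_J}\,g).$$

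The right side is the conditional mean of $v(X^m)$. ∎

It remains to turn the phase into a channel.

**Lemma III.10.** *Proposition III.5 holds when $r\le r_1$.*

*Proof.* Let $\phi(t)=2^{1/4}e^{-\pi t^2}$. The short-time Fourier transform $\mathcal Vf(w)=\langle f,U_w\phi\rangle$ is an isometry into $L^2(\mathbb R^2)$. The kernel of the projection $\mathcal P=\mathcal V\mathcal V^*$ has modulus $e^{-\pi|w-w'|^2/2}$.

For a bounded function $a$, define the localization operator $\mathbf G_a=\mathcal V^*a\mathcal V$. It satisfies $\|\mathbf G_a\|\le\|a\|_\infty$, $\|\mathbf G_a\|_2\le\|a\|_{L^2}$ and $\mathcal S\mathbf G_a=\mathbf G_{a*k_r}$; see [18], [21].

Tile the plane by the squares $\Omega_j=r^{-1}(j+[0,1)^2)$, $j\in\mathbb Z^2$. For any $\varepsilon$-Lipschitz function $\theta$, put

$$a=\sum_{j\in\mathbb Z^2}e^{i\theta(j)}1_{\Omega_j},\qquad h(w)=e^{i\theta(rw)}.$$

Then $\|a*k_r-h\|_\infty\le K\varepsilon$. The commutator $\mathcal Ph-h\mathcal P$ has kernel bounded by $\varepsilon r|w-w'|e^{-\pi|w-w'|^2/2}$, so Schur's test bounds its norm by $K\varepsilon r$. Since $|h|=1$,

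$$\|\mathbf G_hf\|=\|\mathcal Ph\mathcal Vf\|\ge(1-K\varepsilon r)\|f\|.$$

As $r\le r_1$, we can fix an absolute constant $\varepsilon>0$ such that

$$\|(\mathcal S\mathbf G_a)f\|\ge\tfrac12\|f\| \tag{17}$$

for all $f$ and all such $\theta$. The corresponding $\zeta$ of Proposition III.9 is also an absolute constant.

For finite $\Lambda$, define $\Phi(x)=\sum_{j\in\Lambda}x_j\mathbf G_{1_{\Omega_j}}$ on $\mathbb C^\Lambda$, and put $x^\theta=(e^{i\theta(j)})_{j\in\Lambda}$. Then $\|\Phi\|\le1/r$.

The operator $\mathcal S\mathbf G_a-\mathcal S\Phi(x^\theta)$ is a localization operator whose symbol is bounded in modulus by $(\sum_{j\notin\Lambda}1_{\Omega_j})*k_r$. This bound is at most one, does not depend on $\theta$, and tends to zero pointwise as $\Lambda\uparrow\mathbb Z^2$. Since $V$ has finite rank, we can fix $\Lambda$ so that

$$\|(\mathcal S\mathbf G_a-\mathcal S\Phi(x^\theta))V\|\le\tfrac14\quad\text{for all }\theta. \tag{18}$$

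Now take the random $\theta$ that Proposition III.9 provides for this $\Lambda$. By that proposition and Lemma III.3,

$$Y:=r\beta^{1/2}(\mathcal S\Phi(\zeta x^\theta))V\ \prec\ r\beta^{1/2}(\mathcal S\Phi(g))V\ \prec\ \mathbf HV.$$

By (17) and (18), $Y^*Y\ge\frac1{16}\zeta^2r^2\beta I=\frac{\zeta^2}{16\pi}\alpha I$. ∎

*Proof of Proposition III.5 and Theorem III.4.* Lemmas III.6 and III.10 together prove the proposition. Applying the test function (8), we obtain for every $Q\ge0$

$$\mathbb E\log\det(I+Q\mathbf R_V)\ge\mathbb Eu_Q(Y)\ge\log\det(I+c_0\alpha Q). \tag{19}$$

Take $Q=\rho I$, subtract $N\log\rho$, and let $\rho\to\infty$. Monotone convergence gives (9). ∎

## IV. From Eigenvalue Estimates to Capacity

**Theorem IV.1 (Capacity estimate).** *Suppose that $\mu$ has a diffuse component of weight $\alpha$. For every signal set $V$ and every input covariance $Q$,*

$$\log\det(I+c_0\alpha Q)\ \le\ \mathcal I(V,Q)\ \le\ \log\det(I+Q). \tag{20}$$

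*For every $\rho>0$,*

$$\big|\mathcal C_V(\rho)-\mathcal C_{\rm tf}(\rho)\big|\ \le\ \log\frac1\alpha+K. \tag{21}$$

*The bound (21) also holds for the capacity with channel knowledge at the transmitter.*

We comment on the theorem before proving it.

*Remark 1.* Inequality (20) is not asymptotic, and it covers every power allocation over time and frequency. For example, let the signal pass first through an arbitrary deterministic channel $\mathbf L$, and let $\lambda_j$ be the eigenvalues of $V^*\mathbf L^*\mathbf LV$, which are the eigenvalues studied in [2]. Apply (20) after a polar decomposition of $\mathbf LV$. For input covariance $\rho I$, the mutual information of the cascade $\mathbf{HL}$ then lies between $\sum_j\log(1+c_0\alpha\rho\lambda_j)$ and $\sum_j\log(1+\rho\lambda_j)$.

*Remark 2.* The lower bound in (20) remains true if any deterministic bounded operator $\mathbf L$, such as a line-of-sight path, is added to $\mathbf H$. Indeed, $\mathbb Eu_Q(\mathbf HV+x\mathbf LV)$ is a radial subharmonic function of $x\in\mathbb C$, so it is smallest at $x=0$.

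*Remark 3.* The estimate also describes individual realizations. Suppose that $\mu$ has a density bounded by $B$. By (5), the covariance of $\mathbf HV$ is at most $B$ times the identity, and $u_{\rho I}$ is $\sqrt{\rho N}$-Lipschitz on $\mathcal H_N$. By Gaussian concentration, $N^{-1}\log\det(I+\rho\mathbf R_V)$ is within $t$ of its mean with probability at least $1-2e^{-Nt^2/(B\rho)}$.

*Proof of Theorem IV.1.* The lower bound in (20) is (19). The upper bound follows from Jensen's inequality and $\mathbb E\mathbf R_V=I$. Hence

$$\log(1+c_0\alpha\rho)\le\mathcal C_V(\rho)\le\log(1+\rho).$$

Jensen's inequality, applied to the convex function $\log(1+e^t)$ and to the concave function $\log(1+x)$, also gives

$$\log(1+e^{-\gamma}\rho)\le\mathcal C_{\rm tf}(\rho)\le\log(1+\rho).$$

Since $\log(1+a\rho)\ge\log(1+\rho)+\log a$ for $0<a\le1$, we obtain (21).

Now let $Q$ depend on $\mathbf H$, subject to $\mathbb E\operatorname{tr}Q\le\rho N$. Expansion in principal minors in an eigenbasis of $Q$ shows that

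$$\det(I+Q\mathbf R_V)\le\det(I+Q/\rho)\det(I+\rho\mathbf R_V).$$

The first factor has mean logarithm at most $N\log2$. The capacity, with or without transmitter knowledge, is therefore at most

$$N^{-1}\mathcal I(V,\rho I)+\log2. \tag{22}$$

This is at most $\log(1+\rho)+\log2$, which proves the last claim. ∎

**Corollary IV.2.** *There is an absolute constant $K$ such that $|\mathcal C_V(\rho)-\mathcal C_{\rm tf}(\rho)|\le K$ for every log-concave scattering function, every signal set, and every SNR.*

*Proof.* The weight in Definition II.1 is invariant under invertible affine maps. By [24, Theorem 5.14], a log-concave density on $\mathbb R^2$ with mean zero and identity covariance is at least $2^{-16}$ on $D_{1/9}$. Thus $\alpha$ is bounded below by an absolute constant. ∎

The corollary covers all rectangular and Gaussian scattering functions. It also covers those proportional to $e^{-a|\tau|-b|\nu|}$, which are the statistical counterpart of the channel class in [2]. An exponential delay profile times a Jakes Doppler spectrum is not log-concave, but Theorem IV.1 applies to it with $\alpha=1/(2e)$ for all parameter values.

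Finally, we show that the term $\log(1/\alpha)$ in (21) is necessary, up to a factor of two.

**Theorem IV.3.** *For every $\alpha\in(0,1]$ and every ellipse $E$, there is a scattering measure with a diffuse component of weight $\alpha$ on $E$ for which the following holds. If $V$ consists of the first $N=\lfloor2TW\rfloor$ PSWFs and $T$ and $W$ are sufficiently large, then*

$$\mathcal C_V(\rho)\le\mathcal C_{\rm tf}(\rho)-\frac12\log\frac1\alpha+K\qquad\text{for all }\rho\ge1/\alpha.$$

*Proof.* We first compute three moments of $\mathbf R_V$ for an arbitrary $\mu$. Put $P=VV^*$. Let $\mathbf D$ and $\mathbf B$ be the time- and band-limiting projections, and let $\mathbf K=\mathbf{BDB}$. The PSWFs are the eigenfunctions of $\mathbf K$.

It is known that $\operatorname{tr}\mathbf K=2TW$ and $\operatorname{tr}(\mathbf K-\mathbf K^2)=O(\log TW)$ [25]. Hence $\|P-\mathbf K\|_2=o(\sqrt N)$. The product of a time-limiting and a band-limiting projection has squared Hilbert-Schmidt norm equal to the product of the measures of the two sets. It follows that $\|U_z\mathbf KU_z^*-\mathbf K\|_2=O(\sqrt T+\sqrt W)$ for fixed $z$. Thus $\|U_zP-PU_z\|_2=o(\sqrt N)$ as $T,W\to\infty$.

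Wick's formula gives

$$\frac1N\mathbb E\operatorname{tr}\mathbf R_V^k=\sum_{p}\int\frac1N\operatorname{tr}\prod_{l=1}^k\big(PU_{z_l}^*U_{z_{p(l)}}\big)\,d\mu(z_1)\cdots d\mu(z_k),$$

where $p$ runs over the permutations of $\{1,\dots,k\}$. Each integrand is bounded by one. It converges to the unimodular scalar $\prod_lU_{z_l}^*U_{z_{p(l)}}$, because $P$ asymptotically commutes with each shift. For $k\le3$ this scalar equals one, except for a single $3$-cycle. By (3), the first three moments therefore tend to $1$, $2$ and $5+\eta$, where

$$\eta=\iiint\cos2\pi\big([z_1,z_2]+[z_2,z_3]+[z_3,z_1]\big)\,d\mu(z_1)\,d\mu(z_2)\,d\mu(z_3).$$

In particular,

$$N^{-1}\mathbb E\operatorname{tr}\mathbf R_V(\mathbf R_V-2I)^2\to1+\eta. \tag{23}$$

Now choose $n\ge1/\alpha$ points $z^{(1)},\dots,z^{(n)}$ with algebraically independent coordinates. The numbers $[z^{(j)},z^{(l)}]$, $j<l$, are then linearly independent over $\mathbb Q$. By Kronecker's theorem, a common dilation of the points brings all these numbers within $\alpha$ of $\frac12$ modulo one.

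Let $\mu$ give mass $1-\alpha$ uniformly to the dilated points and mass $\alpha$ uniformly to $E$. With probability at least $1-K\alpha$, three independent samples from $\mu$ are distinct dilated points. In that case the cosine is at most $-1+K\alpha$. Hence $1+\eta\le K\alpha$.

Put $\lambda=\log(1/\alpha)$. For all $x\ge0$,

$$\log(1+x/\alpha)\le\frac{\lambda x}2+x+1+\frac{x(x-2)^2}\alpha. \tag{24}$$

For $x\le1$, the last term alone exceeds the left side. For $x\ge1$, the left side is at most $\lambda+x$, and

$$\frac{\lambda|x-2|}2\le\frac{(x-2)^2}\alpha+\frac{\alpha\lambda^2}{16}\le\frac{x(x-2)^2}\alpha+1,$$

which proves (24).

For $\rho\ge1/\alpha$ we have $1+\rho x\le\alpha\rho(1+x/\alpha)$. Average (24) over the eigenvalues of $\mathbf R_V$, using (23) and $\mathbb E\mathbf R_V=I$. For large $T$ and $W$ we obtain

$$N^{-1}\mathcal I(V,\rho I)\le\log(\alpha\rho)+\tfrac12\lambda+K=\log\rho-\tfrac12\lambda+K.$$

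The theorem now follows from (22) and the bound $\mathcal C_{\rm tf}(\rho)\ge\log\rho-\gamma$. ∎
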